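# Honest and rate-optimal confidence bands in function-on-function regression without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove finite-sample Gaussian and bootstrap approximations for the thin-plate spline estimator of a slope surface, uniformly over all bands. They hold for fixed designs, with an error controlled by an observable leverage. For random designs, four moments suffice, and no assumption on eigenvalue decay or eigenfunctions is needed. We also determine the minimax sup-norm rate over Sobolev balls, including the logarithm, and construct an honest band that attains it.

## 1. Known results and what is new

Consider the model
$$Y_i(t)=\int_0^1\beta_0(s,t)X_i(s)\,ds+\varepsilon_i(t),\qquad i=1,\dots,n .$$
Dette and Tang [DT] estimate $\beta_0$ by least squares with a thin-plate penalty of order $m$ and weight $\lambda$. All numbering and hypotheses below refer to their arXiv version. Their main result, Theorem 3.3, states that $\sqrt n\lambda^{(2a+1)/(4D)}(\hat\beta_\lambda-\beta_0)$ converges weakly in $C([0,1]^2)$. From it they derive bootstrap bands. They assume:

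- white noise, and exponential and fourth-moment conditions;
- a basis $\varphi_{k\ell}$ diagonalizing both the covariance and the penalty, with eigenvalues $\rho_{k\ell}\asymp(k\ell)^{2D}$ and $\|\varphi_{k\ell}\|_\infty\lesssim(k\ell)^a$;
- the existence of a limit covariance, and a Hölder condition on the basis;
- smoothness of $\beta_0$, $n\lambda^2\to0$, and lower bounds on $\lambda$.

To my knowledge this remains the strongest published statement on bands for the slope surface. Section 6 shows that its limit process is identically zero, so it does not determine coverage.

More is known for scalar responses. Imaizumi and Kato [IK] cover the slope at most points. Babii [B] gives honest, conservative bands for Tikhonov estimators. Cui and Zhou [CZ] give asymptotically exact bands for undersmoothed sieve estimators and allow serially dependent errors. Bands for kernel regression appear in [SV, CCL]. I know of no minimax sup-norm rate, and no band of optimal width, for the slope surface.

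For the estimator of [DT] we prove the following.

1. **A nondegenerate replacement for weak convergence** (Theorem 1). It allows fixed designs and heteroscedastic, non-white errors.
2. **Asymptotically exact coverage with an explicit error** (Theorem 2). This holds under the smoothness and undersmoothing conditions of [DT]. Their diagonalization, limit-covariance and Hölder assumptions are removed, as is the exponential moment of $X$. For $m=2$, the range of $\lambda$ grows from at best $\lambda\gg n^{-8/9}$ to $\lambda\ge n^{-5/4+\epsilon}$.
3. **Optimal width** (Theorem 3). For covariances of order $r$, the minimax sup-norm rate is $(\log n/n)^{(m-1)/(2m+2r)}$ under white noise. It is $(\log n/n)^{(m-1)/(2m+2r-1)}$ under noise of bounded variance. A single honest band attains both rates. Under white noise it is also within $\sqrt{\log n}$ of the best pointwise interval, at every point and without any order condition.

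The key observation is that the estimator reproduces constants. This bounds its variance from below for every design. That bound lets a one-dimensional leverage control the influence of each observation.

## 2. Setting and results

Let $T=[0,1]^2$, let $m\ge2$ be an integer, and put $\mathcal H=H^m(T)$ and
$$J(f,g)=\sum_{k=0}^m\binom mk\int_T\partial_s^k\partial_t^{m-k}f\;\partial_s^k\partial_t^{m-k}g .$$
For a bilinear form $Q$ write $Q(g)=Q(g,g)$. Unmarked norms and inner products are those of $L^2$. Put $(xg)(t)=\int x(s)g(s,t)\,ds$ and $L=\log n$, with $n\ge3$.

Fix $K\ge2$, $R>0$, $\gamma\ge1$ and $\alpha\in(0,1/2)$. Constants depend only on these and on $m$, and in Theorem 3 also on $r$. Throughout,
$$\beta_0\in\mathcal B=\{\beta\in\mathcal H:J(\beta)\le R^2\}.$$

### Errors

To include white noise, write the observations as $Y_i(f)=\langle X_i\beta_0,f\rangle+\varepsilon_i(f)$ for $f\in L^2[0,1]$, with $\varepsilon_i$ linear in $f$. Let $\|U\|_{\psi_1}=\inf\{c>0:\mathbb Ee^{|U|/c}\le2\}$.

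**(E)** Conditionally on the design, the $\varepsilon_i$ are independent and centred. For some positive semidefinite operator $\Sigma$, with $|f|_\Sigma=\|\Sigma^{1/2}f\|$, they satisfy
$$\mathbb E\varepsilon_i(f)^2\ge |f|_\Sigma^2/K,\qquad \|\varepsilon_i(f)\|_{\psi_1}\le K|f|_\Sigma,\qquad K^{-1}\Big|\int f\Big|\le|f|_\Sigma\le K\|f\| .$$

The noise is *white* if $\Sigma$ is the identity. It has *bounded variance* if $|f|_\Sigma\le K\|f\|_{L^1}$, as for Ornstein–Uhlenbeck errors. The lower bound on $|f|_\Sigma$ can always be enforced by adding an independent $N(0,1)$ constant to each response curve.

### Estimator

Put $V_n(f,g)=n^{-1}\sum_i\langle X_if,X_ig\rangle$ and $A_\lambda=V_n+\lambda J$. The estimator of [DT] solves
$$A_\lambda(\hat\beta_\lambda,g)=n^{-1}\sum_iY_i(X_ig)\qquad\text{for all }g\in\mathcal H.$$

Let $\Lambda\subset[n^{-\gamma},1]$ be a deterministic set of at most $n$ values. For $\tau=(z,\lambda)\in T\times\Lambda$, define $g_\tau\in\mathcal H$ by $A_\lambda(g_\tau,f)=f(z)$ for all $f\in\mathcal H$. Put $w_i(\tau)=X_ig_\tau$. Then
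$$Z(\tau):=\sqrt n\{\hat\beta_\lambda(z)-\beta_0(z)\}=S(\tau)+B(\tau),$$
where
$$S(\tau)=n^{-1/2}\sum_i\varepsilon_i(w_i(\tau)),\qquad B(\tau)=-\sqrt n\,\lambda J(\beta_0,g_\tau).$$
Given the design, let $G$ be the centred Gaussian process with the covariance of $S$. Let $\sigma^2(\tau)$ be its variance.

### Bootstrap and bands

Put $\mu=n^{-2\gamma}$. For $y\in\mathbb R^n$ let $u_y\in H^m[0,1]$ minimize
$$n^{-1}\sum_i(y_i-\langle X_i,u\rangle)^2+\mu\|u^{(m)}\|^2.$$
Define the hat matrix $\Pi$ by $(\Pi y)_i=\langle X_i,u_y\rangle$. Its maximal leverage is $h=\max_i\Pi_{ii}$.

With residuals $\hat\varepsilon_i=Y_i-\sum_j\Pi_{ij}Y_j$ and independent standard normal multipliers $\zeta_i$, set
$$S^*(\tau)=n^{-1/2}\sum_i\zeta_i\hat\varepsilon_i(w_i(\tau)),\qquad \hat\sigma^2(\tau)=n^{-1}\sum_i\hat\varepsilon_i(w_i(\tau))^2 .$$
Let $\hat q$ be the $(1-\alpha)$-quantile of $\sup_\tau|S^*|/\hat\sigma$ given the data. We use two bands:
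$$I_\lambda(z)=\big[\hat\beta_\lambda(z)\pm n^{-1/2}\hat q\,\hat\sigma(z,\lambda)\big]\qquad(\text{here }\Lambda=\{\lambda\}),$$
$$I(z)=\bigcap_{\lambda\in\Lambda}\Big[\hat\beta_\lambda(z)\pm\big\{n^{-1/2}\hat q\,\hat\sigma(z,\lambda)+R\lambda J(g_{z,\lambda})^{1/2}\big\}\Big].$$
Adding the worst-case bias follows Donoho [Do]. Intersecting over scales follows Dümbgen [Dü].

We compare processes by
$$\varrho(U,U')=\sup_{l,u}\big|\mathbb P(l\le U\le u)-\mathbb P(l\le U'\le u)\big|,$$
where $l,u$ range over all extended-real functions on the index set. This covers weighted and one-sided suprema over arbitrary subsets.

### Results

**Theorem 1 (fixed design).** Assume (E) and

**(D)** $n^{-1}\sum_i\|X_i\|^2\le K$, and $\Gamma_n(P):=n^{-1}\sum_i\langle X_i,P\rangle^2\ge\|P\|^2/K$ for all polynomials $P$ of degree $<m$.

Put $\delta=(hL^9)^{1/4}$. There is $c>0$ such that the following hold when $\delta\le c$.

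(a) $\varrho(S,G)\lesssim\delta$.

(b) With probability at least $1-C/n$, the conditional law of $S^*$ satisfies $\varrho(S^*,G)\lesssim\delta$. On the same event, $\sup|\hat\sigma/\sigma-1|\lesssim\sqrt hL^{5/2}$ and $\hat q\lesssim\sqrt L$.

(c) For $U\in\{S,Z\}$,
$$\big|\mathbb P(|U|\le\hat q\hat\sigma\text{ on }T\times\Lambda)-(1-\alpha)\big|\lesssim\delta+\varrho(U,G).$$

Parts (a) and (c) are trivially true when $\delta>c$. That small leverage yields normality in least squares goes back to Huber [H].

For random designs put $\Gamma(u)=\mathbb E\langle X,u\rangle^2$ and $V=\mathbb EV_n$.

**(X)** The $X_i$ are i.i.d. and $\mathbb E\|X\|^2\le K$. Moreover $\Gamma(P)\ge\|P\|^2/K$ for polynomials of degree $<m$, and $\mathbb E\langle X,u\rangle^4\le K\Gamma(u)^2$ for all $u\in L^2$.

**Theorem 2 (coverage).** Assume (E), (X) and $1\le\gamma<(2m+1)/4$. Put
$$\kappa=1-\frac{4\gamma}{2m+1},\qquad\delta_n=n^{-\kappa/8}L^{9/4}.$$

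(a) The band $I$ contains $\beta_0$ on all of $T$ with probability at least $1-\alpha-C\delta_n$.

(b) Suppose also that
$$|J(\beta_0,g)|\le R\,V(g)^{1/2}\qquad\text{for all }g\in\mathcal H.\tag{S}$$
Under white noise, the coverage of $I_\lambda$ differs from $1-\alpha$ by at most $C(\delta_n+\sqrt n\lambda)$. Under any noise satisfying (E), it differs by at most $C(\delta_n+\sqrt{n\lambda L})$.

(c) Assume (S), $\Lambda=\{\lambda\}$, and white noise with conditional variance $\mathbb E\varepsilon_i(f)^2=\|f\|^2$. Let $k_z$ represent evaluation at $z$ for the inner product $V+\lambda J$. Let $G^\circ$ be centred Gaussian with covariance $V(k_z,k_{z'})$. Then
$$\varrho\big(\sqrt n(\hat\beta_\lambda-\beta_0),G^\circ\big)\lesssim\delta_n+\sqrt n\lambda .$$

In the notation of [DT], (S) is their condition $\sum\rho_{k\ell}^2V(\beta_0,\varphi_{k\ell})^2<\infty$. The covariance of $G^\circ$ is their kernel $\sum\varphi_{k\ell}(z)\varphi_{k\ell}(z')/(1+\lambda\rho_{k\ell})^2$.

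Say that $X$ has *order* $r>1/2$ if the following hold for all $0<b\le1$.

- **(O1)** $\|u\|^2\le K\{b^{-2r}\Gamma(u)+b^{2m}\|u^{(m)}\|^2\}$ for all $u\in H^m[0,1]$.
- **(O2)** $\Gamma(u)\le Kb^{2r}\|u\|^2$ whenever $u$ is supported in an interval of length $b$ and is orthogonal to the polynomials of degree $<r$.

Brownian motion, the Brownian bridge and the Ornstein–Uhlenbeck process have order 1 (Section 5.5).

**Theorem 3 (optimality).** Assume (E), (X) and $1\le\gamma<(2m+1)/4$. For the band $I$, take $\Lambda=\{2^jn^{-\gamma}:j\ge0\}\cap(0,1]$.

(a) Put $\omega_n(z)=\sup\{|\beta(z)|:nV(\beta)+J(\beta)\le1\}$. Under white noise, with probability at least $1-C\delta_n$,
$$|I(z)|\lesssim\sqrt L\,\omega_n(z)\qquad\text{for all }z.$$
Under standard Gaussian white noise, every interval for $\beta_0(z)$ with level $1-\alpha$ over $\mathcal B$ has expected length $\gtrsim\omega_n(z)$ at $\beta_0=0$.

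For the remaining parts, let $X$ have order $r$ and let $\gamma>(2m+2r)/(2m+2r-1)$. An admissible such $\gamma$ exists for all $m\ge2$ and $r>1/2$. Put $\nu=2$ for white noise and $\nu=1$ for noise of bounded variance, and set
$$p=2m+2r+\nu-2,\qquad \rho_n=(L/n)^{(m-1)/p}.$$

(b) With probability at least $1-C\delta_n$, $\sup_z|I(z)|\lesssim\rho_n$. With the same probability, $\|\hat\beta_\lambda-\beta_0\|_\infty\lesssim\rho_n$ for $\lambda\asymp(L/n)^{(2m+2r)/p}$.

(c) There is a Gaussian noise of the given type, depending on $n$ when $\nu=1$, with the following two properties.

- Every estimator satisfies $\sup_{\beta_0\in\mathcal B}\mathbb P(\|\tilde\beta-\beta_0\|_\infty\ge c\rho_n)\ge1/2-o(1)$.
- Every band with coverage at least $1-\alpha-o(1)$ uniformly over $\mathcal B$ has, at $\beta_0=0$, maximal width at least $c\rho_n$ with probability at least $1-2\alpha-o(1)$.

(d) If $\lambda=b^{2m+2r}\in[n^{-\gamma},1]$, the coverage of $I_\lambda$ differs from $1-\alpha$ by at most $C(\delta_n+\sqrt{nb^pL})$, uniformly over $\mathcal B$. In particular, $b=(nL^2)^{-1/p}$ gives asymptotically exact coverage and width $O_P(L^{3/2}\rho_n)$. This requires neither (S) nor knowledge of $R$.

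**Scope.** Once $\gamma$ is fixed, the band $I$ uses neither $r$ nor the noise type. It does use $R$, and it can be conservative. The exponent in $\delta_n$ is not claimed to be optimal. Our wild bootstrap differs from the refitting bootstrap of [DT].

## 3. Proof of Theorem 1

We use three results of Chernozhukov, Chetverikov, Kato and Koike, as stated in [CCKK, Theorem 3.1, Propositions 3.1 and 3.2]. The second is due to Nazarov. Let $N\ge2$.

**(T1)** Let $\xi_i\in\mathbb R^N$ be independent and centred. Suppose that $\|\xi_{ij}\|_{\psi_1}\le D_n$, $n^{-1}\sum_i\mathbb E\xi_{ij}^2=1$ and $n^{-1}\sum_i\mathbb E\xi_{ij}^4\le D_n^2$, with $D_n\ge1$. Then the laws of $n^{-1/2}\sum_i\xi_i$ and of its Gaussian counterpart differ on rectangles by at most $C(D_n^2\log^5(Nn)/n)^{1/4}$.

**(T2)** For a Gaussian vector in $\mathbb R^N$ with unit variances, moving all faces of a rectangle outward by $\epsilon$ increases its probability by at most $C\epsilon\sqrt{\log N}$.

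**(T3)** Consider two centred Gaussian vectors in $\mathbb R^N$, one with unit variances. If their covariances differ entrywise by at most $\Delta$, their laws differ on rectangles by at most $C\sqrt\Delta\log N$.

We also use $\|U\|_q\lesssim q\|U\|_{\psi_1}$ and the Marcinkiewicz–Zygmund inequality. For independent centred $U_i$ and $q\ge2$, it gives
$$\Big\|\sum_iU_i\Big\|_q\lesssim\sqrt q\,\Big(\sum_i\|U_i\|_q^2\Big)^{1/2}.\tag{MZ}$$

### Step 1. The representers

By Poincaré's inequality, each $g\in\mathcal H$ equals $P+f$, where $P$ is a polynomial of degree $<m$ and $\|f\|_{\mathcal H}^2\lesssim J(g)$. By (D),
$$\|P\|_{\mathcal H}^2\lesssim\|P\|^2\lesssim V_n(P)\lesssim V_n(g)+\|f\|^2.$$
Hence $A_\lambda(g)\gtrsim\lambda\|g\|_{\mathcal H}^2$ for $\lambda\le1$.

Since $\mathcal H$ embeds in $C^{1/2}(T)$, the representer $g_\tau$ exists. Testing its defining equation against $g_\tau$, and against differences of representers, gives
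$$\|g_\tau\|_{\mathcal H}\lesssim\lambda^{-1},\qquad V_n(g_\tau)\lesssim\lambda^{-1},\qquad\|g_{z,\lambda}-g_{z',\lambda}\|_{\mathcal H}\lesssim\lambda^{-1}|z-z'|^{1/2}.\tag1$$

Now test against the constant function 1, for which $J(\cdot,1)=0$:
$$1=V_n(g_\tau,1)=n^{-1}\sum_i\langle X_i,1\rangle\int w_i(\tau).$$
Cauchy–Schwarz, (D), (E), (1) and $\mu\le\lambda^2$ give
$$\mu J(g_\tau)\lesssim1\lesssim n^{-1}\sum_i|w_i(\tau)|_\Sigma^2\asymp\sigma^2(\tau)\lesssim V_n(g_\tau).\tag2$$

### Step 2. No observation dominates

By the same argument, $a_n(u)=\Gamma_n(u)+\mu\|u^{(m)}\|^2$ is a squared Hilbert norm on $H^m[0,1]$. Let $x_i$ represent $\langle X_i,\cdot\rangle$ for $a_n$. Then $u_y=n^{-1}\sum y_ix_i$ and $\Pi_{ij}=a_n(x_i,x_j)/n$.

Since $\Gamma_n\le a_n$, the eigenvalues of $\Pi$ lie in $[0,1]$. Thus $\sum_j\Pi_{ij}^2\le h$. Also $\Pi$ fixes the nonzero vector $(\langle X_i,1\rangle)_i$, so $h\ge1/n$. By Cauchy–Schwarz,
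$$\langle X_i,u\rangle^2\le nh\,a_n(u).$$

Let $O$ be a bounded operator on $L^2[0,1]$ and $(f_k)$ an orthonormal basis. Apply the last inequality to $u_k(s)=\langle Og(s,\cdot),f_k\rangle$ and sum over $k$:
$$\|OX_ig\|^2\le nh\Big\{n^{-1}\sum_j\|OX_jg\|^2+\mu\|O\|_{\rm op}^2J(g)\Big\}.$$
Take $g=g_\tau$, with $O=\Sigma^{1/2}$ and then with $O$ the identity. By (1) and (2),
$$\max_i|w_i(\tau)|_\Sigma^2\lesssim nh\,\sigma^2(\tau),\qquad\max_i\|w_i(\tau)\|^2\lesssim nh/\lambda.\tag3$$

The residuals decompose as
$$\hat\varepsilon_i(f)=\varepsilon_i(f)-\sum_k\Pi_{ik}\varepsilon_k(f)+\langle\vartheta_i,f\rangle,\qquad \vartheta_i=X_i\beta_0-\sum_k\Pi_{ik}X_k\beta_0 .\tag4$$
For $y_i=(X_i\beta_0)(t)$, compare the criterion defining $\Pi$ at its minimizer and at $\beta_0(\cdot,t)$. Integrating over $t$ gives
$$n^{-1}\sum_i\|\vartheta_i\|^2\le\mu R^2.\tag5$$

### Step 3. Reduction to a grid

For an orthonormal basis $(e_k)$ of $\mathcal H$, the sum $\sum_ke_k(z)^2$ is the squared norm of evaluation at $z$. Hence $\sum_k\|e_k\|^2\lesssim1$. So each map $g\mapsto\varepsilon_j(X_ig)$ has a version in the dual space $\mathcal H^*$, which we use throughout.

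Each $U\in\{S,G,S^*\}$ therefore has the form $U(\tau)=\ell_U(g_\tau)$ with a random $\ell_U\in\mathcal H^*$. By (4) and (5), $\mathbb E\hat\varepsilon_i(f)^2\lesssim\|f\|^2$. In all three cases it follows that
$$\mathbb E\|\ell_U\|_{\mathcal H^*}^2\lesssim\sum_kV_n(e_k)\lesssim1.$$
Outside an event of probability $C/n$, the second moment of $\|\ell_{S^*}\|_{\mathcal H^*}$ given the data is at most $n$. We discard that event.

By (1) and (2), $z\mapsto g_{z,\lambda}/\sigma(z,\lambda)$ is $1/2$-Hölder in $\mathcal H$, with constant $Cn^{2\gamma}$. For each $\lambda$, partition $T$ into squares of side $1/\lceil n^{4\gamma+4}\rceil$. This gives $N\le n^C$ cells, with centres $\tau_j$.

By Markov's inequality, each $U/\sigma$ oscillates by at most $C/n$ on every cell, except with probability $C/n$ (conditional probability for $S^*$). The ratio $\hat\sigma/\sigma$ is the conditional standard deviation of $S^*/\sigma$, so it too oscillates by at most $C/n$.

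Given $l,u$, let $l_j$ be the supremum of $l$ on cell $j$ and $u_j$ the infimum of $u$. If $f$ oscillates by at most $\epsilon$ on cells, then
$$l_j+\epsilon\le f(\tau_j)\le u_j-\epsilon\ \ \forall j\quad\Longrightarrow\quad l\le f\le u\quad\Longrightarrow\quad l_j-\epsilon\le f(\tau_j)\le u_j+\epsilon\ \ \forall j.$$
By (T2), $\varrho(U,G)$ exceeds the distance over rectangles on the grid by at most $C\sqrt L/n$, for $U\in\{S,S^*\}$. The same sandwich and a Gaussian tail bound give
$$\mathbb P(l-\epsilon\sigma\le G\le u+\epsilon\sigma)-\mathbb P(l\le G\le u)\lesssim(\epsilon+n^{-1})\sqrt L,\tag6$$
$$\mathbb P\big(\sup|G|/\sigma>C\sqrt L\big)\lesssim1/n.\tag7$$

### Step 4. Approximation on the grid

Put $\xi_{ij}=\varepsilon_i(w_i(\tau_j))/\sigma(\tau_j)$ and $c_{ij}=|w_i(\tau_j)|_\Sigma/\sigma(\tau_j)$. By (E), (2) and (3),
$$\|\xi_{ij}\|_{\psi_1}\lesssim c_{ij},\qquad n^{-1}\sum_ic_{ij}^2\lesssim1,\qquad c_{ij}^2\lesssim nh.$$
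Thus (T1) applies with $D_n^2=Cnh$. With Step 3 this proves (a).

Define $\hat\xi_{ij}$ in the same way from $\hat\varepsilon_i$. By (MZ),
$$\Big\|n^{-1}\sum_i(\xi_{ij}\xi_{ik}-\mathbb E\xi_{ij}\xi_{ik})\Big\|_q\lesssim q^{5/2}n^{-1}\Big(\sum_ic_{ij}^2c_{ik}^2\Big)^{1/2}\lesssim q^{5/2}\sqrt h,$$
$$\Big\|\sum_k\Pi_{ik}\varepsilon_k(w_i(\tau_j))/\sigma(\tau_j)\Big\|_q\lesssim q^{3/2}\sqrt h\,c_{ij}.$$
By (2), (3) and (5), the last term in (4) satisfies
$$n^{-1}\sum_i\langle\vartheta_i,w_i(\tau)\rangle^2/\sigma^2(\tau)\lesssim\mu nh/\lambda\le n^{1-\gamma}h\le h.$$

Take $q=CL$, and apply Markov's inequality and a union bound. With probability at least $1-1/n$, for all $j,k$,
$$\Big|n^{-1}\sum_i(\xi_{ij}\xi_{ik}-\mathbb E\xi_{ij}\xi_{ik})\Big|\lesssim\sqrt hL^{5/2},\qquad n^{-1}\sum_i(\hat\xi_{ij}-\xi_{ij})^2\lesssim hL^3.$$
By Cauchy–Schwarz, the covariances of $S^*/\sigma$ and $G/\sigma$ on the grid differ by at most $C\sqrt hL^{5/2}$. Now (T3) and Step 3 give the first two claims of (b).

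### Step 5. Quantiles

Let $F$ be the distribution function of $\sup|G|/\sigma$. By (6), its jumps are at most $C\delta$. With $\epsilon=C\sqrt hL^{5/2}$, (6) and (7) give
$$\sup_{x\ge0}\{F((1+\epsilon)x)-F((1-\epsilon)x)\}\lesssim\epsilon L+\sqrt L/n\lesssim\delta .$$
So the distribution function of $\sup|U|/\hat\sigma$ is within $C\delta+\varrho(U,G)$ of $F$.

On the event of Step 4, the conditional distribution function of $\sup|S^*|/\hat\sigma$ is within $C\delta$ of $F$. On that event, $\hat q$ lies between the deterministic quantiles of $F$ at levels $1-\alpha\pm C\delta$. This proves (c). Together with (7), it also gives $\hat q\lesssim\sqrt L$. ∎

## 4. Proof of Theorem 2

We may assume that $n$ is large.

### The design

Put $a(u)=\Gamma(u)+\mu\|u^{(m)}\|^2$. Let $\tilde x$ represent $\langle X,\cdot\rangle$ for $a$, and put $d=\mathbb Ea(\tilde x)$.

For an integer $M$, consider the functions whose derivatives of order $<m$ vanish at $0,1/M,\dots,(M-1)/M$. They form a closed subspace of codimension $mM$, on which $\|u\|\le M^{-m}\|u^{(m)}\|$.

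The projection of $\tilde x$ onto this subspace has squared $a$-norm at most $\|X\|^2M^{-2m}/\mu$. The projection onto its orthogonal complement has expected squared norm at most $mM$, because $\Gamma\le a$. Taking $M=\lceil\mu^{-1/(2m+1)}\rceil$ gives
$$d\lesssim\mu^{-1/(2m+1)},\qquad d^2/n\lesssim n^{-\kappa}.$$

Expand $a(\tilde x)=\sum_k\langle X,u_k\rangle^2$ in an $a$-orthonormal basis. Minkowski's inequality and (X) give $\mathbb Ea(\tilde x)^2\le Kd^2$. Likewise $\mathbb E\|X\|^4\le K^3$. Hence the form $\Gamma_n-\Gamma$ has expected squared Hilbert–Schmidt norm at most $Kd^2/n$ with respect to $a$.

Put $\eta=n^{-\kappa/4}\le1/2$. Let $\mathcal A$ be the event that $|\Gamma_n-\Gamma|\le\eta a$ and $n^{-1}\sum\|X_i\|^2\le2K$. Then $\mathbb P(\mathcal A^c)\lesssim n^{-\kappa/2}$.

On $\mathcal A$, condition (D) holds with constant $2K$. Also $a_n\ge a/2$, so $\Pi_{ii}\le2a(\tilde x_i)/n$. Therefore
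$$\mathbb E[h^2;\mathcal A]\le4Kd^2/n,\qquad\mathbb E[\delta;\mathcal A]\lesssim\delta_n.\tag8$$

Put $W=V+\mu J$. Integrating the bound on $\Gamma_n-\Gamma$ over $t$ and polarizing gives, on $\mathcal A$,
$$|(V_n-V)(f,g)|\le\eta\sqrt{W(f)W(g)},\qquad \tfrac12(V+\lambda J)\le A_\lambda\le\tfrac32(V+\lambda J)\quad(\lambda\ge\mu).\tag9$$
Below we condition on a design in $\mathcal A$, apply Theorem 1, and integrate using (8).

### Part (a)

We have $|B(\tau)|\le\sqrt nR\lambda J(g_\tau)^{1/2}$. So $I$ contains $\beta_0$ whenever $|S|\le\hat q\hat\sigma$. Apply Theorem 1(a) and (c).

### Part (b)

The distance $\varrho$ is invariant under a common deterministic shift. Hence
$$\varrho(Z,G)\le\varrho(S,G)+\varrho(G+B,G),$$
and it suffices to bound the last term. By (9), $V\le2(V_n+\eta\mu J)$.

For general noise, (S), (1) and (2) then give $|B|\lesssim\sqrt{n\lambda}\,\sigma$. The claim follows from (6).

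For white noise, apply the Riesz theorem for the inner product $V_n+\eta\mu J$. By (S), there is $\psi\in\mathcal H$ with
$$J(\beta_0,g)=V_n(\psi,g)+\eta\mu J(\psi,g),\qquad V_n(\psi)+\eta\mu J(\psi)\le2R^2 .$$
By (2), the second term contributes at most $C\sqrt n\lambda\sqrt\eta\,\sigma$ to $B$. By (6), this changes band probabilities by at most $C(\sqrt n\lambda+\sqrt L/n)$.

The first term satisfies, for all $g\in\mathcal H$,
$$|V_n(\psi,g)|\lesssim V_n(g)^{1/2}\lesssim(\mathbb E\ell_G(g)^2)^{1/2}.$$
Its contribution to $B$ is therefore a Cameron–Martin shift of $\ell_G$ of norm at most $C\sqrt n\lambda$. Such a shift changes the law by at most $C\sqrt n\lambda$ in total variation. This proves (b).

### Part (c)

Step 1 applies equally to $k_z$, so $W(k_z)\lesssim V(k_z)$. The difference $e=g_{z,\lambda}-k_z$ satisfies $A_\lambda(e,f)=(V-V_n)(k_z,f)$ for all $f$. By (9),
$$W(e)\le2A_\lambda(e)\le2\eta\sqrt{W(k_z)W(e)}.$$
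Thus $W(e)\lesssim\eta^2V(k_z)$. Using (9) again,
$$|V_n(g_{z,\lambda},g_{z',\lambda})-V(k_z,k_{z'})|\lesssim\eta\sqrt{V(k_z)V(k_{z'})}.$$
The first term on the left is the covariance of $G$. In particular, $V(k_z)\asymp\sigma^2(z,\lambda)$.

Step 3 also applies to $G^\circ$, so (T3) gives $\varrho(G,G^\circ)\lesssim\sqrt\eta L\le\delta_n$. Combine this with the bound on $\varrho(Z,G)$ from part (b). ∎

## 5. Proof of Theorem 3

By Theorem 1, (7) and (8), the following all hold with probability at least $1-C\delta_n$: the event $\mathcal A$, $\hat q\lesssim\sqrt L$, $\hat\sigma\le2\sigma$ and $|S|\lesssim\sqrt L\sigma$. Then, for all $z$ and all $\lambda\in\Lambda$,
$$|I(z)|+|\hat\beta_\lambda(z)-\beta_0(z)|\lesssim\sqrt{L/n}\,\sigma(z,\lambda)+\lambda J(g_{z,\lambda})^{1/2}.\tag{10}$$

### 5.1 Part (a)

Choose $\lambda\in\Lambda\cap[1/n,2/n]$. By (9),
$$A_\lambda(g_{z,\lambda})=\sup_\beta\frac{\beta(z)^2}{A_\lambda(\beta)}\le2n\,\omega_n(z)^2.$$
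The upper bound follows from (2) and (10).

The lower bound is the two-point argument of [Do]. Let $\beta$ attain $\omega_n(z)$, and put $c=\min(R,1-2\alpha)$. The laws under $0$ and $c\beta\in\mathcal B$ have Kullback–Leibler divergence $nc^2V(\beta)/2\le c^2/2$. Their total variation distance is thus at most $c/2$. So under $\beta_0=0$, the interval contains both $0$ and $c\beta(z)$ with probability at least $(1-2\alpha)/2$.

### 5.2 Part (b)

Write $\lambda=b^{2m+2r}$, $z=(s_0,t_0)$ and $g=g_{z,\lambda}$. Tile $T$ by squares of side $1/\lceil1/b\rceil$, rescale each square, and apply Sobolev's inequality. Together with (O1) and (9), this gives for all $f\in\mathcal H$
$$b^2\|f\|_\infty^2+\sum_{j\le m}b^{2j}\|\nabla^jf\|^2\lesssim\|f\|^2+b^{2m}J(f)\lesssim b^{-2r}A_\lambda(f).\tag{11}$$
Since $A_\lambda(g)=g(z)$, it follows that
$$A_\lambda(g)\lesssim b^{-2r-2},\qquad\lambda J(g)^{1/2}\lesssim b^{m-1}.\tag{12}$$
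We claim that
$$\sigma^2(z,\lambda)\lesssim b^{-2r-\nu}.\tag{13}$$
For $\nu=2$ this follows from (2) and (12).

For $\nu=1$ we use exponential weights, as in Combes and Thomas [CT]. Let $E(t)=e^{\pm\theta(t-t_0)/b}$ with $0<\theta\le1$, and put $f=Eg$. Since $E$ depends only on $t$,
$$g(z)=A_\lambda(g,E^2g)=V_n(f)+\lambda J(E^{-1}f,Ef).$$
Expand the last term by Leibniz's rule. The exponentials cancel, and each derivative falling on one of them contributes a factor $\pm\theta/b$. By (11),
$$\lambda\,|J(E^{-1}f,Ef)-J(f)|\lesssim\theta\lambda b^{-2m}\sum_{j\le m}b^{2j}\|\nabla^jf\|^2\lesssim\theta A_\lambda(f).$$
For a small constant $\theta$ we get $A_\lambda(f)\le2g(z)$. Adding the bounds for the two signs gives
$$n^{-1}\sum_i\int e^{2\theta|t-t_0|/b}(X_ig)(t)^2\,dt\lesssim b^{-2r-2}.$$
Now $\int e^{-2\theta|t-t_0|/b}dt\le b/\theta$. Cauchy–Schwarz therefore yields
$$\sigma^2\lesssim n^{-1}\sum_i\|X_ig\|_{L^1}^2\lesssim b^{-2r-1},$$
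which proves (13).

The right side of (10) is thus at most $C(\sqrt{L/n}\,b^{-r-\nu/2}+b^{m-1})$. The condition on $\gamma$ ensures that $\Lambda$ contains a value with $b\asymp(L/n)^{1/p}$. For this value both terms are of order $\rho_n$.

### 5.3 Part (d)

We show that (13) is sharp at every $z$. We may assume that $b$ is small, since otherwise the claim is trivial.

*Test functions.* Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. For $b'\le1/4$, start from $\chi((s-s_0)/b')$ on $[0,1]$. One of the intervals $s_0\pm[b',2b']$ lies in $[0,1]$. Cancel the moments of degree $<r$ by a bounded combination of fixed smooth bumps, rescaled to that interval. The resulting function $u$ is supported in an interval of length at most $3b'$. By construction and (O2),
$$u(s_0)=1,\qquad\|u^{(j)}\|_\infty\lesssim (b')^{-j}\quad(j\le m),\qquad\Gamma(u)\lesssim (b')^{2r+1}.\tag{14}$$
Take $b'=M_0b$ with a large constant $M_0$.

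*The case $\nu=2$.* Put $\phi(s,t)=u(s)\chi((t-t_0)/b')$. Then $1=V_n(g,\phi)+\lambda J(g,\phi)$. By (12),
$$\lambda|J(g,\phi)|\le Cb^{m-1}(b')^{1-m}\le1/2 .$$
By (9) and (14), $V_n(\phi)\lesssim b^{2r+2}$. Cauchy–Schwarz gives $\sigma^2\gtrsim V_n(g)\gtrsim b^{-2r-2}$.

*The case $\nu=1$.* Put $\bar g=\int g(\cdot,t)\,dt$. Testing $g$ against functions of $s$ alone gives
$$\Gamma_n(\bar g,v)+\lambda\langle\bar g^{(m)},v^{(m)}\rangle=v(s_0)\qquad\text{for all }v\in H^m[0,1].$$
The one-dimensional form of (11) is
$$b\|v\|_\infty^2\lesssim b^{-2r}\{\Gamma_n(v)+\lambda\|v^{(m)}\|^2\}.$$
Taking $v=\bar g$ gives $\lambda\|\bar g^{(m)}\|\lesssim b^{m-1/2}$. Taking $v=u$ then gives $\Gamma_n(\bar g,u)\ge1/2$, while $\Gamma_n(u)\lesssim b^{2r+1}$. By (E),
$$\sigma^2\gtrsim n^{-1}\sum_i\Big(\int X_ig\Big)^2=\Gamma_n(\bar g)\gtrsim b^{-2r-1}.$$

In both cases (12) yields $|B|/\sigma\lesssim\sqrt{nb^p}$. The coverage bound follows from (6), (8) and Theorem 1. For $b=(nL^2)^{-1/p}$, (13) bounds the width by $C\rho_nL^{3(r+\nu/2)/p}\le C\rho_nL^{3/2}$.

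### 5.4 Part (c)

We use the standard mixture method; compare Low [L]. Let $b=(L/n)^{1/p}$ and $M=\lfloor1/b\rfloor$. Take $u$ from (14) with $b'=b$ and $s_0=1/2$. Fix $v\in C_c^\infty(0,1)$ with $v\ge0$ and $\max v=1$. For $1\le j\le M$ put
$$v_j(t)=v(t/b-j+1),\qquad\beta_j(s,t)=c_0b^{m-1}u(s)v_j(t).$$
For small $c_0$ we have $\beta_j\in\mathcal B$ and $\|\beta_j\|_\infty\ge c_0\rho_n$.

For $\nu=2$ use standard Gaussian white noise. For $\nu=1$ use $\varepsilon=\xi_0+\sum_j\xi_jv_j$ with independent standard normal $\xi_j$. This noise satisfies (E). It has bounded variance because the $v_j$ have disjoint supports.

Given the design, the likelihood ratio of $\beta_j$ against $0$ is $\exp(\varsigma N_j-\varsigma^2/2)$. Under $\beta_0=0$, the $N_j$ are independent standard normal variables, again by disjointness. Moreover
$$\varsigma^2\le c_0^2\,n\,b^{2m-2}\,\Gamma_n(u)\,b^{\nu-1}.$$
By (X), $\Gamma_n(u)\le2\Gamma(u)$ with probability at least $1-K/n$. On this event, for small $c_0$,
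$$\varsigma^2\le Cc_0^2nb^p=Cc_0^2L\le\tfrac12\log M.$$
The uniform mixture of the $M$ alternatives then has $\chi^2$-divergence $(e^{\varsigma^2}-1)/M\le M^{-1/2}$ from the null law. So the unconditional total variation distance tends to zero.

For an estimator, consider the event $\{\|\tilde\beta\|_\infty<c_0\rho_n/2\}$. Its probabilities under the null and under the mixture differ by $o(1)$. The error is at least $c_0\rho_n/2$ off this event under the null, and on this event under each alternative. This gives the first claim.

An honest band contains some $\beta_j$ with probability at least $1-\alpha-o(1)$ under the mixture, hence also under the null. Under the null it thus contains both $0$ and some $\beta_j$ with probability at least $1-2\alpha-o(1)$. This gives the second claim. ∎

### 5.5 Processes of order $r$

Let $r$ be a positive integer. Suppose the reproducing kernel space $\mathcal K$ of $\mathbb EX(s)X(s')$ satisfies $H_0^r\subset\mathcal K\subset H^r$, with continuous inclusions. The three processes named in Section 2 satisfy this with $r=1$. Recall that
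$$\Gamma(u)^{1/2}=\sup\{\langle f,u\rangle:\|f\|_{\mathcal K}\le1\}.$$

For (O2), subtract from $f$ its Taylor polynomial of degree $r-1$ on the interval supporting $u$. The remainder has norm at most $b^r\|f^{(r)}\|$ there.

For (O1), choose $U$ orthogonal to the polynomials of degree $<r$, with $U^{(r)}=u$. Then $U=f^{(r)}$ for some $f\in H_0^r$, and
$$\|U\|^2=|\langle f,u\rangle|\lesssim\|U\|\,\Gamma(u)^{1/2}.$$
Now apply the interpolation inequality $\|U^{(r)}\|^2\lesssim b^{-2r}\|U\|^2+b^{2m}\|U^{(m+r)}\|^2$.

## 6. Comparison with the theorem of Dette and Tang

White noise is not $L^2$-valued, so we read the exponential moment condition on the errors in [DT] as (E) with white noise. Their Assumptions 1 and 4 imply (X).

**Their limit is zero.** Fix $(k,\ell)$. Their Theorem 3.1 writes $\sqrt nV(\hat\beta_\lambda-\beta_0,\varphi_{k\ell})$ as the sum of three terms:

- a linear term of bounded variance;
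- a bias of order $\sqrt n\lambda$;
- a remainder $O_P(\sqrt nv_n)$, where they assume $\sqrt nv_n\to0$.

The sum is $O_P(1)$. Their normalization carries the further factor $\lambda^{(2a+1)/(4D)}\to0$. Hence any weak limit $Z_\infty$ satisfies $V(Z_\infty,\varphi_{k\ell})=0$ almost surely, for all $k,\ell$. The $\varphi_{k\ell}$ span a dense subspace of $L^2$, and the covariance operator is injective. Therefore $Z_\infty=0$. Similar obstructions were observed for other estimators in [CMS] and [B].

**Their diagonalization assumption forces $D\le m$.** On the span of $\cos(\pi jt)$, $0\le j<N$, we have $J\lesssim N^{2m}V$. By the min–max principle, at least $N$ of the $\rho_{k\ell}$ are $O(N^{2m})$. If $\rho_{k\ell}\asymp(k\ell)^{2D}$, there are only $O(N^{m/D}\log N)$ such pairs. Thus $D\le m$. In particular, the example in their Proposition B.1, which has $D>m$, cannot satisfy the assumption.

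**Their range of $\lambda$ is strictly contained in ours.** Their condition $\sqrt nv_n\to0$ implies $\lambda^{-x}=o(\sqrt n)$, where
$$x=\frac1{2m}+\frac{2a(m-1)+3m-1}{4Dm}\ge\frac{5m-1}{4m^2}.$$
So $\lambda\gg n^{-2m^2/(5m-1)}$, and $2m^2/(5m-1)<(2m+1)/4$. Theorem 2 therefore gives asymptotically exact coverage whenever their hypotheses hold.
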